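# A short proof of the Mikhailov–Passi theorem on Gupta's three normal subgroup problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R,S,T$ be normal subgroups of a free group $F$, with $R\subseteq T$. Mikhailov and Passi identified the subgroup $F\cap(1+\mathbf{rst})$ when $H_3(R/R\cap S)$ and $H_4(R/R\cap S)$ are torsion groups. We prove their theorem by applying one elementary lemma twice. The same argument removes the hypothesis on $H_4$ and determines exactly when their identification holds.

## 1. Introduction

For a group $E$, write $E'$ for its derived subgroup, $E_{ab}=E/E'$, and $\Delta(E)$ for the augmentation ideal of $\mathbb ZE$. For normal subgroups $R,S,T$ of a free group $F$, put $\mathbf r=\Delta(R)\mathbb ZF$, and define $\mathbf s,\mathbf t$ likewise. Narain Gupta [3, Problem 6.3, p. 119] asked for a description of
$$D=F\cap(1+\mathbf{rst}).$$
Answers are known for the ideals $\mathbf{rfr}$ (C. K. Gupta [2]), $\mathbf{frf}$ (Stöhr [11]), $\mathbf{rrs}$ (Karan, Kumar and Vermani [5]) and $\mathbf{rfs}$ (C. K. Gupta [2]; Mikhailov and Passi [9]). Here $\mathbf f=\Delta(F)$.

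**Throughout we assume $R\subseteq T$.** Put
$$N=R\cap S,\qquad U=S\cap T,\qquad L=R\cap U',$$
$$G=R/N,\qquad C=(U/N)_{ab},\qquad J=L'\,[N',R].$$
Then $N=R\cap U$ and $N'\subseteq L=N\cap U'$. The isolator $\sqrt H$ of a subgroup $H$ is the set of elements of $F$ having a positive power in $H$. The candidate for $D$ considered in [10] is
$$I(R,S,T)=\sqrt{[N'\cap U',\,R\cap T]\,(R\cap U')'\,(N'\cap T)'}.$$
Its three factors are $[N',R]$, $L'$ and $N''\subseteq[N',R]$, so $I(R,S,T)=\sqrt J$.

To my knowledge, the following is the best previous result in this generality, and its original proof is the only one in the literature.

**Theorem A** (Mikhailov and Passi [10, Theorem 1.1]). *If $H_3(G;\mathbb Z)$ and $H_4(G;\mathbb Z)$ are torsion groups, then $D=I(R,S,T)=\sqrt J$.*

We give a short proof of a stronger statement.

**Theorem B.** *With no assumption on $G$, we have $\sqrt J\subseteq D$, the quotient $D/\sqrt J$ is a torsion-free abelian group, and*
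$$(D/\sqrt J)\otimes\mathbb Q\;\cong\;H_3(G;\mathbb Q)\otimes\Lambda^2(C\otimes\mathbb Q).$$
*Hence $D=\sqrt J$ if and only if $H_3(G;\mathbb Z)$ is torsion or $\dim_{\mathbb Q}(C\otimes\mathbb Q)\le1$.*

Theorem A is an immediate consequence. The right-hand side of the formula was found in [10, §4] as a lower bound, in the case where $T=F$ and $G$ has cohomological dimension at most $3$.

### What is new

The proof in [10] replaces $\mathbf{rst}$ by a succession of other ideals and bounds the error at each stage. It uses an intersection theorem for products of augmentation ideals, the Gruenberg resolution, a Hochschild–Serre spectral sequence, Dold–Puppe derived functors, and an assertion about the homology of squares of relation modules.

None of these is needed here. We express $D$ as the kernel of one explicit map and compute that kernel with the lemma of Section 2. This argument, the removal of the hypothesis on $H_4$, and the general formula in Theorem B are the new contributions.

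Several ideas are borrowed. The comparison of two relation modules of $G$, and the description of quotients of ideals as tensor products, appear in [10]. Quadratic Koszul sequences are classical (see [6]) and are also used in [10]. Our first application of the lemma recovers the rational form of an observation of Stöhr [11]; see also [7, 8]. No result of these papers is assumed.

### Standard facts

Modules are left modules unless otherwise stated, and groups act diagonally on tensor products. We write $X_G$ for the coinvariants of a module $X$. Besides basic homological algebra and the freeness of subgroups of free groups, we use four facts.

**(F1)** If $P$ is a free module over $\mathbb ZG$ or $\mathbb QG$, and $X$ is any module over the same ring, then $(P\otimes X)_G$ is a direct sum of copies of $X$, naturally in $X$. Over $\mathbb QG$, the module $P\otimes X$ is free. Both statements follow from the change of coordinates $g\otimes x\mapsto g\otimes g^{-1}x$.

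**(F2)** (Magnus embedding; [4, §§VI.5–6].) If $E$ is a free group, then $\Delta(E)$ is free both as a left and as a right $\mathbb ZE$-module. If $G=E/V$, there is a natural exact sequence of $\mathbb ZG$-modules
$$0\to V_{ab}\xrightarrow{\;v\mapsto v-1\;}\Delta(E)/\Delta(V)\Delta(E)\to\Delta(G)\to0.$$
Its middle term is free, and the action on $V_{ab}$ is by conjugation.

**(F3)** If $V$ is a free group, then $a\wedge b\mapsto[a,b]$ is an isomorphism $\Lambda^2V_{ab}\cong V'/[V',V]$. This is Hopf's formula for $H_2(V_{ab})$; see [1, §§II.5, V.6].

**(F4)** (Enright; [3, Theorem 1.6, p. 3].) For any two normal subgroups $R,S$ of $F$, one has $F\cap(1+\mathbf{rs})=(R\cap S)'$. A short proof is recalled in Remark 1.

## 2. The lemma

In this section $G$ is any group, and $C$ denotes an arbitrary $\mathbb QG$-module.

**Lemma.** *Let $0\to K\to P\to\widetilde P\to C\to0$ be an exact sequence of $\mathbb QG$-modules, with $P$ and $\widetilde P$ free. Let $W(K)$ be the kernel of the multiplication map $(P\otimes K)_G\to(\operatorname{Sym}^2P)_G$. Then*
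$$\theta:(\Lambda^2K)_G\to W(K),\qquad x\wedge y\mapsto x\otimes y-y\otimes x,$$
*has kernel $H_4(G;\Lambda^2C)$ and cokernel $H_3(G;\Lambda^2C)$.*

*Proof.* Put $M=P/K\subseteq\widetilde P$. Consider the two sequences of $\mathbb QG$-modules
$$0\to\Lambda^2K\to P\otimes K\to\operatorname{Sym}^2P\to\operatorname{Sym}^2M\to0,$$
$$0\to\operatorname{Sym}^2M\to\widetilde P\otimes M\to\Lambda^2\widetilde P\to\Lambda^2C\to0.$$
Their maps are, in order, antisymmetrization (respectively symmetrization), multiplication and projection. To see that they are exact, split $P=K\oplus M$ and $\widetilde P=M\oplus C$ as vector spaces, and use $X\otimes X=\Lambda^2X\oplus\operatorname{Sym}^2X$ for $X=K,M$. Splicing them gives an exact sequence
$$0\to\Lambda^2K\to P\otimes K\to\operatorname{Sym}^2P\to\widetilde P\otimes M\to\Lambda^2\widetilde P\to\Lambda^2C\to0.\tag{1}$$

The four middle terms are projective by (F1), since $\operatorname{Sym}^2P$ and $\Lambda^2\widetilde P$ are direct summands of $P\otimes P$ and $\widetilde P\otimes\widetilde P$. They are therefore the terms of degrees $3,2,1,0$ of a projective resolution of $\Lambda^2C$. Take coinvariants of this resolution. Since taking coinvariants is right exact, the homology is $\operatorname{coker}\theta$ in degree $3$ and $\ker\theta$ in degree $4$. ∎

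## 3. Proof of Theorem B

### Step 1. Two exact sequences

Put $A=N_{ab}$, $K=L/N'\subseteq A$ and $P=\Delta(R)/\Delta(N)\Delta(R)$. Apply (F2) to the two free presentations $G=R/N=RU/U$. The inclusion $R\subseteq RU$ gives a commutative diagram with exact rows, in which $P$ and $\widetilde P$ are free:
$$\begin{array}{ccccccccc}
0&\to&A&\to&P&\to&\Delta(G)&\to&0\\
&&\downarrow&&\downarrow&&\|\\
0&\to&U_{ab}&\to&\widetilde P&\to&\Delta(G)&\to&0.
\end{array}$$
The left vertical map has kernel $K$ and cokernel $C$. The top row and the snake lemma give exact sequences
$$0\to A\to P\to\mathbb ZG\to\mathbb Z\to0,\tag{2}$$
$$0\to K\to P\to\widetilde P\to C\to0.\tag{3}$$
The group $G$ acts trivially on $C$, because $[R,U]\subseteq R\cap U=N$. Also $A/K$ is torsion-free, because it embeds in $U_{ab}$.

### Step 2. The subgroup $D$ as a kernel

By (F3) we may identify $N'/[N',R]$ with $(\Lambda^2A)_G$. Then $J/[N',R]$ is the image of $(\Lambda^2K)_G$. By (F4), $D\subseteq N'$. We claim that **$D$ is the kernel of**
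$$\varphi:\;N'\longrightarrow(\Lambda^2A)_G\xrightarrow{\;\theta\;}(P\otimes A)_G\longrightarrow\bigl(P\otimes (A/K)\bigr)_G,\tag{4}$$
where again $\theta(x\wedge y)=x\otimes y-y\otimes x$.

Since $N\subseteq S\cap T$, the map $n\mapsto n-1$ is a homomorphism $N\to\mathbf s/\mathbf{st}$. By (F4) its kernel is $N\cap U'=L$. It turns conjugation by $r\in R\subseteq T$ into left multiplication by $r$, because
$$r(n-1)-(rnr^{-1}-1)=(rnr^{-1}-1)(r-1)\in\mathbf{st}.$$
Thus $A/K=N/L$ embeds in $\mathbf s/\mathbf{st}$ as a $\mathbb ZR$-module.

Since $\mathbb ZF$ is free over $\mathbb ZR$, multiplication identifies $\Delta(R)\otimes_{\mathbb ZR}\mathbb ZF$ with $\mathbf r$. The functor $\Delta(R)\otimes_{\mathbb ZR}-$ is exact by (F2), so it takes each left ideal $\mathfrak a$ of $\mathbb ZF$ to $\mathbf r\mathfrak a$. We obtain an injection
$$\begin{aligned}
j:\ \bigl(P\otimes (A/K)\bigr)_G&=\bigl(\Delta(R)\otimes (A/K)\bigr)_R\cong\Delta(R)\otimes_{\mathbb ZR}(A/K)\\
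&\hookrightarrow\Delta(R)\otimes_{\mathbb ZR}(\mathbf s/\mathbf{st})=\mathbf{rs}/\mathbf{rst}.
\end{aligned}$$
Here the isomorphism is the change from a left to a right module given by $(r-1)\otimes x\mapsto(1-r^{-1})\otimes x$.

For $a,b\in N$, working modulo $\Delta(N)^3\subseteq\mathbf{rst}$, we have
$$j\varphi([a,b])=(1-a^{-1})(b-1)-(1-b^{-1})(a-1)\equiv ab-ba\equiv[a,b]-1.$$
So $j\varphi$ agrees on generators with the homomorphism $N'\to\mathbf{rs}/\mathbf{rst}$, $w\mapsto w-1$, whose kernel is $D$. This proves the claim.

In particular $J\subseteq D$. Moreover $N'/D$ is torsion-free, since by (F1) it embeds in a direct sum of copies of $A/K$.

### Step 3. Applying the lemma twice

In this step we tensor all modules with $\mathbb Q$ and keep their names. By (F1), $(P\otimes K)_G$ is a subspace of $(P\otimes A)_G$, namely the kernel of the last arrow in (4).

Apply the lemma to (2). Since $\Lambda^2\mathbb Q=0$, the map
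$$\theta:(\Lambda^2A)_G\to W(A)$$
is an isomorphism. By Step 2, it carries $(D/[N',R])\otimes\mathbb Q$ onto
$$W(A)\cap(P\otimes K)_G=W(K),$$
and it carries $(J/[N',R])\otimes\mathbb Q$ onto $\theta\bigl((\Lambda^2K)_G\bigr)$.

Now apply the lemma to (3). Since $G$ acts trivially on $C$, we get
$$(D/J)\otimes\mathbb Q\;\cong\;\frac{W(K)}{\theta\bigl((\Lambda^2K)_G\bigr)}\;\cong\;H_3(G;\Lambda^2C)\;\cong\;H_3(G;\mathbb Q)\otimes\Lambda^2C.\tag{5}$$

### Step 4. Roots

Let $x\in F$ satisfy $x^m\in J\subseteq N'$ for some $m\ge1$. Then $x\in N'$, by the classical fact that $F/N'$ is torsion-free. Indeed, the group $E=\langle x\rangle N$ is free and $x^m\in E'$, so $x\in E'$. As $E/N$ is cyclic, $E'\subseteq N$. Hence $x\in N$, and then $x\in N'$ because $N_{ab}$ is torsion-free.

Since $N'/D$ is torsion-free and $x^m\in D$, it follows that $x\in D$. Thus $\sqrt J\subseteq D$, and $\sqrt J/J$ is exactly the torsion subgroup of the abelian group $D/J$. So $\sqrt J$ is a subgroup, $D/\sqrt J$ is torsion-free abelian, and its rationalization is given by (5).

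A torsion-free abelian group is zero exactly when its rationalization is zero. This proves Theorem B, and with it Theorem A. ∎

## 4. Remarks

**1. A proof of (F4).** Let $R,S$ be any normal subgroups of $F$, and put $N=R\cap S$. Since $\mathbf{rs}\subseteq\mathbf r\cap\mathbf s$, we have $F\cap(1+\mathbf{rs})\subseteq N$. The right-handed form of (F2) and the exactness of $\Delta(R)\otimes_{\mathbb ZR}-$ give injections
$$N_{ab}\hookrightarrow\Delta(R)\otimes_{\mathbb ZR}\mathbb Z[R/N]\hookrightarrow\Delta(R)\otimes_{\mathbb ZR}\mathbb Z[F/S]=\mathbf r/\mathbf{rs}.$$
The composite is $n\mapsto n-1$, so $F\cap(1+\mathbf{rs})=N'$.

**2. Two special cases.** If $R=T=F$, then $C=0$. Theorem B then gives Stöhr's formula $F\cap(1+\mathbf{fsf})=\sqrt{[S',F]}$ for every normal subgroup $S$, with no condition on the homology of $F/S$. In the example of [10, §4] one has $G\cong\mathbb Z^3$ and $C\cong\mathbb Z^2$. The quotient $D/\sqrt J$, shown there to be nonzero, therefore has rank exactly one.

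**3. An assertion in the original proof.** The arXiv version of [10, §3] uses the assertion that $H_i(G;\operatorname{Sym}^2B)$ is a $2$-torsion group for $i\ge1$ when $B$ is a relation module. This fails in general. Work over $\mathbb Q$. For a relation sequence such as (2), the sequence (1) splits, so $\Lambda^2B$ is projective. Dimension shifting then gives
$$H_1(G;\operatorname{Sym}^2B)\cong H_1(G;B\otimes B)\cong H_5(G;\mathbb Q),$$
which is nonzero for $G=\mathbb Z^5$. The proof above does not use that assertion, so Theorem A stands as stated.
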